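\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb{D}}

\title{A Short Proof of the Lower Bound for\\ Minimally Unsatisfiable $k$-DNF Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
[Nordstr\"om and Razborov 2009] proved that a minimally unsatisfiable set of $m$ $k$-DNF formulas can have more than $\bigl(\frac m4(1-\frac1k)\bigr)^k$ variables. Most of their proof is a case analysis showing that no literal can be deleted from their formulas.

We give a short proof that rests on one telescoping sum and one truth assignment, and that yields the stronger bound $(m-1)^k/(ek)$. Their application to $k$-DNF resolution follows from the same formulas. By a separate argument we also show that the exponent $k$ is optimal, as they conjectured.
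\end{abstract}

\section{Introduction}

An unsatisfiable CNF formula is \emph{minimally unsatisfiable} if each of its clauses is needed for the contradiction. By Tarsi's lemma~\cite{AL86}, such a formula has fewer variables than clauses.

In their study of space in Kraj\'{\i}\v{c}ek's $k$-DNF resolution systems~\cite{Kra01}, Ben-Sasson and Nordstr\"om~\cite{BN09} extended this notion to sets of $k$-DNF formulas. They require every literal of every term to be needed for the contradiction. The counterpart of Tarsi's lemma is then the answer to the following question:
\begin{quote}
\emph{What is the largest number of variables in a minimally unsatisfiable set of $m$ $k$-DNF formulas?}
\end{quote}
They placed this number between $\Omega(mk^2)$ and $(mk)^{k+1}$. Nordstr\"om and Razborov~\cite{NR09} raised the lower bound to $\Omega(m)^k$, and theirs is the only earlier proof of this bound that we know of. It runs many copies of one minimally unsatisfiable CNF formula in parallel, with weight constraints ensuring that at most one copy is active. Minimality is verified by two case analyses, one for the weight constraints and one for the full set, which supply an assignment for each kind of literal in each kind of term.

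In this paper we keep their idea of parallel copies and remove both case analyses. There are three changes.
\begin{enumerate}
\item We do not verify minimality. We delete literals for as long as the set stays unsatisfiable, and show only that the variables we count survive. One assignment does this. In particular, the weight constraints need not be shown minimal in any sense.
\item The weight constraint in~\cite{NR09} uses two interlocking sequences of auxiliary variables. We use a single chain of inequalities, which is checked by adding them up. Each inequality is one formula, because ``at most one of these $k+1$ literals is true'' is a $k$-DNF formula.
\item The negative clause of the CNF formula is encoded directly, which removes another family of auxiliary variables and formulas.
\end{enumerate}
The tools themselves are familiar. Greedy deletion is the usual way to extract a minimally unsatisfiable core from a CNF formula. The chain is a block version of Sinz's sequential counter~\cite{Sin05}, and for $k=2$ it is equivalent to the variant described by Ku\v{c}era, Savick\'y and Vorel~\cite[Section~3.1]{KSV17}.

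After the definitions in Section~\ref{sec:prelim}, the whole proof is in Section~\ref{sec:lower}. It relies on no earlier result and on nothing in the later sections. Section~\ref{sec:tradeoffs} recovers the application in~\cite{NR09} to proof complexity, and Section~\ref{sec:upper} proves a matching upper bound for fixed~$k$. Section~\ref{sec:conclusion} states what is left open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and identify true with $1$ and false with $0$. A \emph{term} is a conjunction of literals over distinct variables, viewed as a set. A \emph{$k$-DNF formula} is a disjunction of terms with at most $k$ literals each. A \emph{$k$-DNF set} is a set of such formulas, read as their conjunction.

\begin{definition}[\cite{BN09}]
A $k$-DNF set is \emph{minimally unsatisfiable} if it is unsatisfiable, but becomes satisfiable whenever one term of one formula is replaced by a proper subterm.
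\end{definition}

The empty term is always true, and a formula that acquires it is discarded. Deleting a literal from a term preserves all satisfying assignments, so in the definition it is enough to consider deletions of a single literal.

For $k=1$ this is the classical notion, and the basic example is
\begin{equation}\label{eq:cnf}
\{\,y_1,\ \dots,\ y_t,\ \ \bar y_1\lor\dots\lor\bar y_t\,\},
\end{equation}
with $t+1$ clauses and $t$ variables. The theorem that we reprove is the following.

\begin{theorem}[{\cite[Theorem~3.1]{NR09}}]\label{th:NR}
For every $k\ge1$ there are minimally unsatisfiable $k$-DNF sets with an arbitrarily large number $m$ of formulas and more than $\bigl(\frac m4(1-\frac1k)\bigr)^k$ variables.
\end{theorem}

\section{A Short Proof of the Lower Bound}\label{sec:lower}

We prove the bound in a stronger form.

\begin{theorem}\label{th:main}
For every $k\ge1$ there are minimally unsatisfiable $k$-DNF sets with an arbitrarily large number $m$ of formulas and more than $(m-1)^k/(ek)$ variables.
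\end{theorem}

Theorem~\ref{th:NR} follows, since $m-1\ge m/2$ for $m\ge 2$, $k\le2^k$, and $1/e>(1-\frac1k)^k$.

The case $k=1$ is given by~\eqref{eq:cnf}. From now on, fix $k\ge2$ and $t\ge2$, and put $n=(k-1)t$. As in~\cite{NR09}, we spend $k-1$ literals of a term on naming one of $n^{k-1}$ copies of~\eqref{eq:cnf}, and take the last literal from that copy. We first arrange that only one copy can be named at a time.

\subsection{A Telescoping Weight Constraint}

Split the variables $\vec x=(x_1,\dots,x_n)$ into blocks $X_1,\dots,X_t$ of size $k-1$, and let $s_b$ denote the sum of the variables in $X_b$. Take new Boolean variables $z_1,\dots,z_{t-1}$ and constants $z_0=0$, $z_t=1$. Let $W(\vec x)$ consist of the $t$ conditions
\begin{equation}\label{eq:chain}
z_{b-1}+s_b\le z_b\qquad(b\in[t]).
\end{equation}
Adding them gives $x_1+\dots+x_n\le1$. Conversely, if exactly one $x_i$ is true, then the partial sums $z_b=s_1+\dots+s_b$ satisfy them all.

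Each condition is a single $k$-DNF formula. Indeed, let $L_b$ be $X_b\cup\{z_{b-1},\bar z_b\}$ with the false constants $z_0$ and $\bar z_t$ left out, so that $|L_b|\le k+1$. Condition~\eqref{eq:chain} reads $z_{b-1}+s_b+\bar z_b\le1$. It thus says that at most one literal of $L_b$ is true, which we write as
\begin{equation}\label{eq:amo}
\bigvee_{a\in L_b}\ \bigwedge_{a'\in L_b\setminus\{a\}}\overline{a'}\,.
\end{equation}

\subsection{The $k$-DNF Set}

Take copies $W(\vec x^{\,1}),\dots,W(\vec x^{\,k-1})$ over disjoint variables, and call their $n$ formulas the \emph{weight constraints}. For $I=(i_1,\dots,i_{k-1})\in[n]^{k-1}$, let $P_I=x^1_{i_1}\land\dots\land x^{k-1}_{i_{k-1}}$. By the above, the weight constraints allow at most one $P_I$ to be true. Also, every $I$ can be \emph{selected}, meaning that $P_I$ and the weight constraints are satisfied together.

Let $\D$ consist of the weight constraints and the formulas
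\[
D_\nu=\bigvee_I\,(P_I\land y_{I,\nu})\quad(\nu\in[t]),
\qquad\qquad
D_0=\bigvee_I\bigvee_{\nu\in[t]}(P_I\land\bar y_{I,\nu}),
\]
where the $y_{I,\nu}$ are new variables. This is a $k$-DNF set with $n+t+1=kt+1$ formulas.

\medskip\noindent
\textbf{The set $\D$ is unsatisfiable.}
An assignment satisfying $D_0$ satisfies some term $P_I\land\bar y_{I,\nu}$. If it also satisfies the weight constraints, then $P_J$ is false for all $J\ne I$, and so $D_\nu$ is false.

\medskip\noindent
\textbf{Deleting any $y$-literal makes $\D$ satisfiable.}
The variable $y_{I,\nu}$ occurs in just two terms, $P_I\land y_{I,\nu}$ in $D_\nu$ and $P_I\land\bar y_{I,\nu}$ in $D_0$. Select $I$ and set all other $y$-variables to true. This satisfies every formula except possibly $D_\nu$ and $D_0$. The deletion turns one of the two terms into $P_I$, which is true, and we set $y_{I,\nu}$ so as to satisfy the other.

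\begin{proof}[Proof of Theorem~\ref{th:main}]
Starting from $\D$, delete literals one at a time for as long as this can be done without making the set satisfiable. The result $\D'$ is minimally unsatisfiable by definition. No $y$-literal is ever deleted, since that deletion alone makes $\D$ satisfiable and the other deletions preserve satisfiability.

Every term of $D_0,\dots,D_t$ therefore keeps its own $y$-literal, so these formulas remain present and distinct. Hence $m=|\D'|$ satisfies $t+1\le m\le kt+1$, and it grows with $t$. The number of $y$-variables in $\D'$ is
\[
n^{k-1}t=\frac1k\Bigl(1-\frac1k\Bigr)^{k-1}(kt)^k>\frac{(m-1)^k}{ek}.\qedhere
\]
\end{proof}

\begin{remark}
The proof is complete, but a reader who wants an explicit example may note that in fact $\D'=\D$. There are two more kinds of deletion to check.

Suppose $x^j_{i_j}$ is deleted from a term containing $P_I$ in one of $D_0,\dots,D_t$. Select a $J$ that differs from $I$ exactly in coordinate $j$, and satisfy the shortened term by its $y$-literal. The other $t$ of these formulas can be satisfied using $y_{J,1},\dots,y_{J,t}$, because~\eqref{eq:cnf} is minimally unsatisfiable.

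Suppose instead that $\overline{a'}$ is deleted from the term for $a$ in~\eqref{eq:amo}. The formula then holds when $a$ and $a'$ are the only true literals of $L_b$. Represent a literal in $X_b$ by itself, $z_{b-1}$ by a variable in $X_1$, and $\bar z_b$ by a variable in $X_t$. In this copy of $\vec x$, set only the representatives of $a$ and $a'$ to true. Put $z_c=s_1+\dots+s_c$ for $c<b$ and $z_c=1-(s_{c+1}+\dots+s_t)$ for $c\ge b$. Then the weakened formula holds, and the other conditions~\eqref{eq:chain} hold with equality. Satisfying the other copies of $W$ with weight $1$ makes two distinct terms $P_I$ and $P_J$ true. Finally, set $y_{I,\nu}=1$ and $y_{J,\nu}=0$ for all $\nu$.
\end{remark}

\section{Implications for $k$-DNF Resolution}\label{sec:tradeoffs}

The space lower bounds in~\cite{BN09} depend on a variant of the question above. A \emph{block formula} is obtained from a CNF formula by replacing each variable with the exclusive or of its own block of $k+1$ new variables. A $k$-DNF set implies a block formula $G$ \emph{precisely} if it implies $G$, but no longer does so once any one XOR or negated XOR is removed from $G$.

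For fixed $k$, it is shown in~\cite{BN09} that a block formula implied precisely by $m$ $k$-DNF formulas has $O(m^{k+1})$ variables. A smaller exponent would give better space bounds. However, \cite[Theorem~4.3]{NR09} gives examples with at least $(k+1)\bigl(\frac m{k+2}(1-\frac1k)\bigr)^k$ variables. Their argument works with our weight constraints, and the factor $1-\frac1k$ disappears.

\begin{theorem}
For every $k\ge2$ there are $k$-DNF sets of arbitrarily large size $m$ that precisely imply a block formula with $(k+1)\bigl(\frac m{k+2}\bigr)^k$ variables.
\end{theorem}

\begin{proof}
The formula $G=\bigwedge_{\nu\in[n]}\bigvee_I\bigoplus_{r=1}^{k+1}y^r_{I,\nu}$ has $(k+1)n^k$ variables. Take the weight constraints together with
\[
\bigvee_I\,(P_I\land y^1_{I,\nu})
\quad\text{and}\quad
\bigvee_I\,(P_I\land\bar y^{\,r}_{I,\nu})
\qquad(\nu\in[n],\ 2\le r\le k+1),
\]
which makes $m=(k+2)n$ formulas. A satisfying assignment selects exactly one $I$ and gives each block $(I,\nu)$ the value $(1,0,\dots,0)$, so it satisfies $G$.

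Now remove the XOR with index $(I,\nu)$ from $G$. Select $I$, set $y^1_{I,\mu}=1$ for all $\mu\in[n]$, and set all other $y$-variables to $0$. This satisfies the set and falsifies what is left of the $\nu$th disjunction of $G$.
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}

We finally show that the exponent in Theorem~\ref{th:main} cannot be raised. This is Conjecture~1 of~\cite{NR09}, for which we know of no earlier proof. We follow the branching argument of Ben-Sasson and Nordstr\"om (see~\cite[Section~5.4]{BN10}), but stop it one level early. The last level is handled by the matching argument behind Tarsi's lemma~\cite{AL86}.

\begin{theorem}\label{th:upper}
A minimally unsatisfiable $k$-DNF set $\D$ with $m$ formulas has at most $3k^{k-1}m^k$ variables.
\end{theorem}

\begin{proof}
By Tarsi's lemma we may assume $k\ge2$. Put $K=km$.

\medskip\noindent
\textbf{Branching.}
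Let $S$ be a proper subterm of a term of $D\in\D$. By minimal unsatisfiability, some assignment satisfies both $S$ and $\D\setminus\{D\}$. Choose a true term from each formula of $\D\setminus\{D\}$, and let $H(D,S)$ be the set of negations of their literals. This set has at most $K$ elements and is disjoint from $S$. It meets every term of $D$, since a term avoiding it could be satisfied together with the chosen terms.

For each $D$, build a tree whose nodes are sets of literals and whose root is $\emptyset$. If a node $S$ is a proper subterm of a term of $D$ and $|S|<k-1$, give it the children $S\cup\{a\}$ for $a\in H(D,S)$. All other nodes are leaves. For any term $T$ of $D$ we can walk from the root to a leaf $S$ while staying inside $T$, and then $S=T$ or $|S|=k-1$. So every term of $D$ is a leaf plus at most one literal.

Each tree has at most $K^{k-1}$ leaves and at most $2K^{k-1}$ nodes, and each child adds one literal to its parent. Hence at most $2mK^{k-1}$ variables occur in the trees. Let $Y$ be the set of all other variables of $\D$. It remains to show that $|Y|\le mK^{k-1}$.

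\medskip\noindent
\textbf{Matching.}
For each $D$ and each leaf $S$ of its tree, let $C_{D,S}$ be the clause of all literals $a$ over $Y$ such that $S\cup\{a\}$ is a term of $D$. There are at most $mK^{k-1}$ such clauses. Suppose that $|Y|$ is larger. Then we can choose an inclusion-minimal nonempty $U\subseteq Y$ that meets at most $|U|$ of the clauses.

Any $q\ge1$ of the clauses meeting $U$ contain at least $q$ variables of $U$ between them. Otherwise, removing those variables from $U$ would leave a proper subset with more than $|U|-q\ge0$ elements that meets at most $|U|-q$ clauses. By Hall's theorem, the clauses meeting $U$ can thus be matched to distinct variables of $U$ occurring in them. So some assignment $\sigma$ to $U$ satisfies all these clauses.

Delete one literal over $U$ from $\D$, take an assignment satisfying the result, and overwrite it on $U$ by $\sigma$. Every $D\in\D$ now has a term $T$ whose literals outside $U$ are all true. If $T$ has no literal over $U$, then $D$ is true. Otherwise $T=S\cup\{a\}$ for a leaf $S$ and a literal $a$ over $U$. Then $S$ is true and $\sigma$ satisfies some $a'\in C_{D,S}$, so the term $S\cup\{a'\}$ of $D$ is true. Thus $\D$ is satisfiable, a contradiction.
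\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

For fixed $k$, Theorems~\ref{th:main} and~\ref{th:upper} show that $m^k$ is the right order of growth for the number of variables. The coefficients $1/(ek)$ and $3k^{k-1}$ are still far apart.

\begin{openproblem}
Is there an absolute constant $C$ such that every minimally unsatisfiable $k$-DNF set with $m$ formulas has at most $(Cm)^k$ variables?
\end{openproblem}

Theorem~\ref{th:upper} concerns minimally unsatisfiable sets only. Improving the space bounds of~\cite{BN09} by their method would require the analogous statement for precise implication, which we have not addressed.

\end{document}
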